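\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Supercritical bifurcation diagrams in the disc]{A short proof of Kumagai's theorem on supercritical bifurcation diagrams in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Gelfand problem in the unit disc for nonlinearities that are supercritical in the Trudinger--Moser sense. Kumagai proved that small parameters admit no unstable solution, that large solutions accumulate at singular solutions, that their Morse index diverges, and that the bifurcation curve turns infinitely often if the nonlinearity is analytic. We give a short proof of all four statements by elementary ODE arguments. The Pohozaev identity yields two pointwise inequalities. These give an explicit lower bound for large solutions and force the Pr\"ufer angle of the linearized equation to diverge. Analyticity is not needed.
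\end{abstract}

\maketitle

\section{Introduction}
Let $B_1$ be the unit disc in $\mathbb{R}^2$ and let $\lambda>0$. This paper concerns the classical solutions of
\begin{equation}\label{gelfand}
\left\{
\begin{alignedat}{2}
-\Delta u&=\lambda f(u)&\quad&\text{in } B_1,\\
u&>0&&\text{in } B_1,\\
u&=0&&\text{on } \partial B_1.
\end{alignedat}
\right.
\end{equation}
With $F(u):=\int_0^u f(s)\,ds$, the standing hypotheses are those of \cite{Ku}:
\begin{gather}
f\in C^2[0,\infty),\qquad f(0)\ge0,\qquad f'\ge0,\qquad f''\ge0,\label{f1}\tag{$f_1$}\\
f'(0)>0\quad\text{if } f(0)=0,\label{f2}\tag{$f_2$}\\
\mathcal{A}:=\limsup_{u\to\infty}\left(\frac{F(u)\log F(u)}{f(u)}\right)'<\frac12.\label{f3}\tag{$f_3$}
\end{gather}
For $f(u)=e^{u^\gamma}$ one has $\mathcal{A}=1/\gamma$, so \eqref{f3} asks for growth beyond the Trudinger--Moser exponent $\gamma=2$.

The solutions of \eqref{gelfand} are radial and form a $C^1$ curve $(\lambda(\alpha),u(r,\alpha))$, parametrized by $\alpha=u(0)>0$; see Subsection \ref{notation}. A \emph{turning point} is a local extremum of $\lambda(\alpha)$. The \emph{Morse index} $m(u)$ is the largest dimension of a subspace of $C_0^\infty(B_1)$ on which
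\[
Q(\xi):=\int_{B_1}|\nabla\xi|^2-\lambda f'(u)\xi^2\,dx
\]
is negative definite, and $u$ is \emph{stable} if $Q\ge0$. A \emph{radial singular solution} is a function $U\in C^2(0,1]$ that satisfies \eqref{gelfand} away from the origin and tends to $\infty$ as $r\to0$.

In dimensions $3\le N\le9$, the bifurcation diagram of a Sobolev supercritical problem has four features, first seen for model nonlinearities by Joseph and Lundgren \cite{JL}:
\begin{itemize}
\item[(a)] solutions with small $\lambda$ are stable;
\item[(b)] large solutions approach a singular solution;
\item[(c)] the curve turns infinitely often;
\item[(d)] the Morse index diverges along the curve.
\end{itemize}
For general nonlinearities we refer to Lin \cite{Lin} for (a), to Miyamoto and Naito \cite{MN1,MN2} for (b) and (c), and to Figalli and Zhang \cite{FZ} for (c) and (d).

In the plane, nonlinearities such as $e^{u^\gamma}$ were studied by Atkinson and Peletier \cite{AP} and by McLeod and McLeod \cite{MM}. The general result below is due to Kumagai \cite[Theorem 1.1]{Ku}, who assumes in (C) that $f$ is analytic.

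\begin{theorem}\label{main}
Suppose that \eqref{f1}, \eqref{f2} and \eqref{f3} hold.
\begin{enumerate}
\item[\rm(A)] There is $\lambda_0\in(0,\infty)$ such that every solution of \eqref{gelfand} with $\lambda<\lambda_0$ is stable. In fact, for $0<\lambda<\lambda_0$:
\begin{itemize}
\item[\rm(i)] if $f(0)>0$, there is exactly one solution, which is thus the minimal one;
\item[\rm(ii)] if $f(0)=0$, there is none.
\end{itemize}
\item[\rm(B)] Every sequence $\alpha_n\to\infty$ has a subsequence along which $\lambda(\alpha_n)\to\lambda_*\in[\lambda_0,\infty)$ and $u(\cdot,\alpha_n)\to U_*$ in $C^2_{\rm loc}(0,1]$, where $U_*$ is a radial singular solution for $\lambda=\lambda_*$.
\item[\rm(C)] The curve has infinitely many turning points. More precisely, $\lambda'(\alpha)$ takes both signs on every half-line $(a,\infty)$.
\item[\rm(D)] $m(u(\cdot,\alpha))\to\infty$ as $\alpha\to\infty$.
\end{enumerate}
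\end{theorem}

\begin{remark}
The proof uses \eqref{f3} only through the inequalities \eqref{growth} below, and it does not use the convexity of $f$.
\end{remark}

Other works obtain finer information by asymptotic analysis. Fujishima, Ioku, Ruf and Terraneo \cite{FIRT} construct singular solutions with a prescribed expansion. Naimen \cite{Na1,Na2} describes an infinite sequence of bubbles on large solutions and deduces, for certain classes of $f$, that the curve oscillates around a fixed value of $\lambda$. Kikuchi and Kumagai \cite{KK} prove such oscillation for a class of exponential-type nonlinearities by means of a generalized Emden transformation. These oscillation theorems do not assume analyticity either. For the nonlinearities they cover they say more than (C), and we do not recover them.

The contribution of this paper is the proof. For (A) and (B) we keep the plan of \cite{Ku}: a gradient estimate, then a lower bound for the radius at which a large solution reaches a given level, then compactness. Kumagai obtains the gradient estimate from an identity of Tang \cite{Ta}. We derive the same inequality directly from the Pohozaev identity, and we also extract from it the bound $\lambda r^2f(u)^2\le2F(u)$ for large $u$. This bound is what shortens the argument. Together with a different choice of stopping radius, it reduces the two-case analysis of \cite[Proposition 3.3]{Ku} to two integrations.

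For (C) and (D) the route is different. The proof in \cite{Ku} passes through an $H^1$ estimate for solutions of bounded index, a weak limit, the theory of stable and extremal solutions, and analytic bifurcation theory. Here the same pointwise bound shows that the Pr\"ufer angle \cite{Pr} of $\partial_\alpha u$ diverges, and both statements are read off from this angle. The link between the linearized equation, the Morse index and the turns of the curve is classical; see for instance \cite{Ko}. Apart from the symmetry theorem of \cite{GNN}, we use only textbook facts about ODEs and the first Dirichlet eigenvalue.

Section \ref{prelim} records what we need about $f$ and sets up the shooting problem. Section \ref{lower} proves the pointwise estimates, the lower bound, and parts (A) and (B). Section \ref{osc} estimates the Pr\"ufer angle and proves (D) and (C).

\section{Preliminaries}\label{prelim}
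By \eqref{f1} and \eqref{f2}, $f$ is positive and nondecreasing on $(0,\infty)$, so $F(u)\to\infty$ as $u\to\infty$. The following facts are essentially \cite[Lemma 2.2]{Ku}.

\begin{lemma}\label{basic}
There are $u_0\ge1$ and $p\in(0,\frac12)$ such that
\begin{equation}\label{growth}
F>1,\qquad f^2\le Ff',\qquad F\log F\le p\,uf\qquad\text{on }[u_0,\infty).
\end{equation}
Moreover, $F/f$ decreases to $0$ on $[u_0,\infty)$, and $c:=\inf_{u>0}f(u)/u>0$.
\end{lemma}

\begin{proof}
Fix $p\in(0,\frac12)$ with $p>\mathcal{A}$. Integrating \eqref{f3} gives $F\log F/f\le pu$ for large $u$. Also
\[
\left(\frac{F\log F}{f}\right)'=1+\left(\frac Ff\right)'\log F
\]
is less than $1$ for large $u$, so $(F/f)'=1-Ff'/f^2<0$ there. This proves \eqref{growth} and the monotonicity.

The last inequality in \eqref{growth} reads $(\log\log F)'\ge1/(pu)$, whence $\log F(u)\ge(u/u_0)^{1/p}\log F(u_0)$. Therefore $F/f\le pu/\log F\to0$ and $f(u)/u\to\infty$ as $u\to\infty$. By \eqref{f2}, $f(u)/u$ is also bounded away from $0$ near $u=0$.
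\end{proof}

\subsection{Notation and the shooting problem}\label{notation}
Extend $f$ to a $C^1$ function on $\mathbb{R}$. For $\alpha>0$ let $v=v(r,\alpha)$ solve
\begin{equation}\label{ivp}
(rv')'+rf(v)=0,\qquad v(0)=\alpha,\qquad v'(0)=0,
\end{equation}
where primes on functions of $r$ denote $r$-derivatives. As usual, $v$ is unique, and $v$ and $v'$ are $C^1$ in $\alpha$. Put
\[
w(r):=-rv'(r)=\int_0^r sf(v(s))\,ds.
\]
Thus $v$ decreases strictly as long as it is positive.

Let $\lambda_1$ be the first Dirichlet eigenvalue of $-\Delta$ in $B_1$. If $v>0$ in the disc of radius $\ell$, then testing $-\Delta v\ge cv$ with the first eigenfunction of that disc gives $\ell^2\le\Lambda:=\lambda_1/c$. Hence $v$ has a first zero $R=R(\alpha)\le\sqrt\Lambda$, and $v'(R)<0$. By the implicit function theorem, $R$ is $C^1$ and
\begin{equation}\label{Rprime}
\frac{dR}{d\alpha}=\frac{\partial_\alpha v(R,\alpha)}{|v'(R,\alpha)|}.
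\end{equation}
From now on $v$ is considered on $[0,R]$ only.

By \cite{GNN}, a positive solution $u\in C^2(\overline{B_1})$ of $-\Delta u=g(u)$ with $g\in C^1$ and zero boundary values is radial. So the solutions of \eqref{gelfand} are exactly
\[
\lambda(\alpha)=R(\alpha)^2\le\Lambda,\qquad u(r,\alpha)=v(R(\alpha)r,\alpha),\qquad \alpha>0.
\]

\section{A lower bound and non-existence}\label{lower}
We begin with the two inequalities on which the rest depends. Estimate \eqref{poho} below is the inequality $G\le0$ of \cite[Lemma 3.2]{Ku}.

\begin{lemma}\label{pointwise}
At every $r$ with $v(r)\ge u_0$,
\begin{equation}\label{two}
w\le\frac{4F(v)}{f(v)}\qquad\text{and}\qquad rf(v)\le\sqrt{2F(v)}.
\end{equation}
\end{lemma}

\begin{proof}
Since $w'=rf(v)$, we have the Pohozaev identity $(w^2+2r^2F(v))'=4rF(v)$. Fix $r$ and let $h:=F(v(r))/f(v(r))$. For $s\le r$ we have $v(s)\ge v(r)\ge u_0$, so $F(v(s))\le hf(v(s))$ by Lemma \ref{basic}. Hence, at $r$,
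\begin{equation}\label{poho}
w^2+2r^2F(v)=4\int_0^r sF(v(s))\,ds\le4hw.
\end{equation}
This gives $w\le4h$ and $2r^2F(v)\le4hw-w^2\le4h^2$, which is \eqref{two}.
\end{proof}

Since $p<\frac12$, we can fix $q$ with $4p<q<2$.

\begin{proposition}\label{level}
There is $K>1$ with the following property. If $b\ge u_0$ and $\alpha>Kb$, then the radius $\rho$ defined by $v(\rho,\alpha)=b$ satisfies
\[
\rho\ge F(Kb)^{-1/q}.
\]
\end{proposition}

The idea is to follow $v$ inwards from $\rho$ until $F(v)$ reaches $r^{-q}$. On the way $w$ is almost constant, because $q<2$. At the stopping radius $w$ is small, because $q>4p$. So $v$ can gain no more than a fixed factor.

\begin{proof}
Let $\varepsilon:=1-q/2>0$ and define $K$ by $(1-4p/q)K=1+\sqrt2\,\varepsilon^{-2}$. Suppose that $F(Kb)<\rho^{-q}$. Then $\rho<1$ and $F(v(\rho))<\rho^{-q}$. Let $\sigma\in[0,\rho)$ be the smallest number such that
\[
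F(v(r))\le r^{-q}\qquad\text{for }\sigma<r\le\rho.
\]
Either $\sigma=0$ and $v(\sigma)=\alpha$, or $F(v(\sigma))=\sigma^{-q}>F(Kb)$. In both cases $v(\sigma)>Kb$.

On $(\sigma,\rho]$ the second inequality in \eqref{two} gives $w'=rf(v)\le\sqrt2\,r^{\varepsilon-1}$, so $w(r)\le w(\sigma)+\sqrt2\,\varepsilon^{-1}r^\varepsilon$. Therefore
\[
v(\sigma)-b=\int_\sigma^\rho\frac{w(r)}{r}\,dr\le w(\sigma)\log\frac1\sigma+\sqrt2\,\varepsilon^{-2}.
\]
If $\sigma=0$, the first term on the right is absent because $w(0)=0$. If $\sigma>0$, then $\log(1/\sigma)=q^{-1}\log F(v(\sigma))$, and the first inequality in \eqref{two} together with \eqref{growth} gives
\[
w(\sigma)\log\frac1\sigma\le\frac4q\cdot\frac{F(v(\sigma))\log F(v(\sigma))}{f(v(\sigma))}\le\frac{4p}{q}\,v(\sigma).
\]
In both cases, since $b\ge1$, we get $(1-4p/q)\,v(\sigma)\le(1+\sqrt2\,\varepsilon^{-2})\,b$. This says $v(\sigma)\le Kb$, a contradiction.
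\end{proof}

\begin{proof}[Proof of Theorem \ref{main} \rm(A)]
Set $M:=Ku_0$, $L:=\max_{[0,M]}f'>0$ and
\[
\lambda_0:=\min\bigl\{F(M)^{-2/q},\ \lambda_1/L\bigr\}.
\]
Proposition \ref{level} with $b=u_0$ shows that $\lambda(\alpha)\ge\lambda_0$ whenever $\alpha>M$. So a solution with $\lambda<\lambda_0$ satisfies $u\le M$ and $\lambda f'(u)\le\lambda L<\lambda_1$. In particular it is stable.

For such $\lambda$, let $d$ be the difference of two solutions of $-\Delta u=\lambda f(u)$ that take values in $[0,M]$ and vanish on $\partial B_1$. Then
\[
\lambda_1\int_{B_1}d^2\,dx\le\int_{B_1}|\nabla d|^2\,dx\le\lambda L\int_{B_1}d^2\,dx,
\]
so $d=0$. If $f(0)=0$, comparison with the zero solution proves (ii). If $f(0)>0$, we obtain the uniqueness in (i). For existence, note that $\alpha=\int_0^Rw\,dr/r\ge f(0)\lambda(\alpha)/4$, so $\lambda(\alpha)\to0$ as $\alpha\to0$. By continuity, $\lambda(\alpha)$ takes every value in $(0,\lambda_0)$.
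\end{proof}

\begin{proof}[Proof of Theorem \ref{main} \rm(B)]
Let $\alpha>M$, so that $\lambda_0\le\lambda(\alpha)\le\Lambda$. Where $v\ge u_0$ we have $w\le4F(u_0)/f(u_0)$ by \eqref{two}, and elsewhere $w'\le rf(u_0)$. Hence $w\le C$ on $[0,R]$ with $C$ independent of $\alpha$. It follows that
\[
0\le-ru'(r,\alpha)\le C,\qquad 0\le u(r,\alpha)\le C\log(1/r)\qquad\text{for }0<r\le1.
\]
The equation then bounds $u''$ on compact subsets of $(0,1]$. By the Arzel\`a--Ascoli theorem, along a subsequence $\lambda(\alpha_n)\to\lambda_*\in[\lambda_0,\Lambda]$ and $u(\cdot,\alpha_n)\to U_*$ in $C^1_{\rm loc}(0,1]$. By the equation, the convergence holds in $C^2_{\rm loc}(0,1]$. The limit is nonnegative, solves the equation with $\lambda=\lambda_*$, and vanishes at $r=1$.

For each $b\ge u_0$, Proposition \ref{level} gives $U_*(r)\ge b$ for $0<r\le\Lambda^{-1/2}F(Kb)^{-1/q}$. Thus $U_*(r)\to\infty$ as $r\to0$. Finally, $-rU_*'$ is nonnegative and nondecreasing. It has no zero, since otherwise $U_*$ would be constant near the origin. So $U_*>0$ on $(0,1)$.
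\end{proof}

\section{An oscillation estimate for the linearized equation}\label{osc}
We first show that the integral
\[
I(\alpha):=\int_{\{r:\,v(r,\alpha)>u_0\}}\frac{rf(v)^2}{F(v)}\,dr
\]
diverges. The same integrand appears in the $H^1$ estimate of \cite[Proposition 4.3]{Ku}. Under other hypotheses, Naimen obtains the divergence of $\int rf'(v)\,dr$ from his concentration analysis; see \cite{Na2}.

\begin{lemma}\label{mass}
$I(\alpha)\to\infty$ as $\alpha\to\infty$.
\end{lemma}

\begin{proof}
Suppose that $I(\alpha_n)$ is bounded for some $\alpha_n\to\infty$. By (B) we may assume that $v(\cdot,\alpha_n)$ converges in $C^2_{\rm loc}(0,\sqrt{\lambda_*})$ to $V:=U_*(\cdot/\sqrt{\lambda_*})$. Choose $r_0$ with $V(r_0)>u_0$. On $(0,r_0]$ the functions $V$ and $W:=-rV'$ inherit \eqref{two}, and Fatou's lemma gives
\[
\int_0^{r_0}\frac{sf(V)^2}{F(V)}\,ds<\infty.
\]
Since $V(r)\to\infty$ as $r\to0$, Lemma \ref{basic} gives $W\le4F(V)/f(V)\to0$. Hence $W(r)=\int_0^rsf(V)\,ds$. As $f/F$ is increasing on $[u_0,\infty)$ and $V$ is decreasing,
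\[
0\le-r\,(\log F(V))'=\frac{f(V(r))}{F(V(r))}\,W(r)\le\int_0^r\frac{sf(V)^2}{F(V)}\,ds\longrightarrow0\quad\text{as }r\to0.
\]
So $\log F(V)=o(\log(1/r))$, and in particular $F(V)\le1/r$ for small $r$. The second inequality in \eqref{two} now gives $W'\le\sqrt{2/r}$, hence $W\le2\sqrt{2r}$. Then $V'=-W/r$ is integrable near $0$, which is impossible because $V$ is unbounded.
\end{proof}

The function $\varphi:=\partial_\alpha v$ solves
\[
(r\varphi')'+rf'(v)\varphi=0,\qquad\varphi(0)=1,\qquad\varphi'(0)=0.
\]
The vector $(\varphi,-r\varphi')$ is continuous in $(r,\alpha)$ and never vanishes. We can therefore write
\[
\varphi=a\cos\theta,\qquad-r\varphi'=a\sin\theta,
\]
where $a>0$ and $\theta=\theta(r,\alpha)$ is continuous with $\theta(0,\alpha)=0$. For $r>0$, differentiation gives
\begin{equation}\label{prufer}
r\theta'=\sin^2\theta+r^2f'(v)\cos^2\theta\ge0.
\end{equation}

\begin{proposition}\label{angle}
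The continuous function $\Theta(\alpha):=\theta(R(\alpha),\alpha)$ satisfies $\Theta(\alpha)\ge I(\alpha)/2$. In particular, $\Theta(\alpha)\to\infty$ as $\alpha\to\infty$.
\end{proposition}

\begin{proof}
Where $v>u_0$, the quantity $E:=r^2f(v)^2/F(v)$ satisfies $E\le2$ by \eqref{two} and $E\le r^2f'(v)$ by \eqref{growth}. Both coefficients in \eqref{prufer} are thus at least $E/2$, so $\theta'\ge E/(2r)$ there. Elsewhere $\theta'\ge0$. Now integrate over $(0,R)$ and apply Lemma \ref{mass}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} \rm(D)]
Let $k\in\mathbb{N}$. For all large $\alpha$ we have $\Theta(\alpha)>(2k+1)\pi$, so $\varphi$ has zeros $0<z_0<z_1<\dots<z_{2k}<R$. On the annulus $\{z_{i-1}<|x|<z_i\}$, the function $\varphi$ is a Dirichlet eigenfunction of $-\Delta-f'(v)$ with eigenvalue $0$. The first Dirichlet eigenvalue decreases strictly when an annulus is enlarged. It is therefore negative on each of the $k$ disjoint annuli
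\[
\{z_{2j-2}<|x|<z_{2j}\},\qquad j=1,\dots,k.
\]
Rescaling to $B_1$, we obtain $\xi_1,\dots,\xi_k\in C_0^\infty(B_1)$ with disjoint supports and $Q(\xi_j)<0$. Hence $m(u(\cdot,\alpha))\ge k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} \rm(C)]
By \eqref{Rprime}, $\lambda'(\alpha)$ has the sign of $\varphi(R)$, which is the sign of $\cos\Theta(\alpha)$. For each integer $k>\Theta(1)/\pi$, Proposition \ref{angle} provides a smallest $\alpha_k>1$ with $\Theta(\alpha_k)=k\pi$. These numbers increase to $\infty$, and
\[
(-1)^k\lambda'(\alpha_k)>0.
\]
So $\lambda$ has a local maximum in $(\alpha_k,\alpha_{k+1})$ for even $k$, and a local minimum there for odd $k$.
\end{proof}

\end{document}
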